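\documentclass[prd,twocolumn,floatfix,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\jbe}{\mathtt{j}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Eref}[1]{Eq.~(\ref{#1})}
\newcommand{\Sref}[1]{Sec.~\ref{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\Nt}{\mathcal{N}_t}
\newcommand{\po}{\varphi_{\mathrm{o}}}
\newcommand{\ps}{\varphi_{\mathrm{s}}}
\newcommand{\tauo}{\tau_{\mathrm{o}}}
\newcommand{\taus}{\tau_{\mathrm{s}}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\avj}[1]{\langle #1\rangle_j}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\begin{document}

\title{Analytic metric and guaranteed template banks for all-sky
semicoherent searches for continuous gravitational waves}
\author{Claude}
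\date{Autonomous unpublished manuscript}


\begin{abstract}
All-sky searches for continuous gravitational waves (CWs) are limited by
computing power. They therefore filter short data segments coherently and add
the results on a fine template grid, whose spacing is set by the semicoherent
metric. The known analytic form of this metric absorbs the Earth's orbit into the
frequency parameters and misses most of the sky resolution. The more accurate
reduced supersky metric is evaluated numerically and discards one dimension, so
it does not bound the mismatch. Both shortcomings are removed here. The metric
including the orbit is obtained analytically for any segment length. For
circular motion and contiguous segments it reduces to three explicit numbers,
for any number $s$ of spindowns and with an error estimate uniform in the time
span. The exponent of the refinement factor in the number of segments is found
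to rise from $s(s+1)/2$ to $(s+2)(s+3)/2$ before the sky resolution saturates.
Furthermore, a lattice-based bank is constructed whose maximum mismatch is proved
without a quadratic approximation. In a yearlong example it exceeds the reduced
supersky count at equal lattice spacing by less than $2\%$. At small mismatch its
size is shown to be minimal up to a constant factor. The guarantee is extended to
the full $\F$-statistic for every polarization.
\end{abstract}

\maketitle

\section{Introduction\label{sec:Intro}}

A spinning neutron star that is not axisymmetric radiates continuous
gravitational waves (CWs). Only a small fraction of the Galactic neutron stars
are seen as pulsars, so much of the search effort goes into surveys of the whole
sky over wide ranges of frequency and frequency derivatives (``spindowns'').

The standard coherent detection statistic is the $\F$-statistic~\cite{jks}.
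Evaluating it for a year of data on an all-sky template bank is far too
expensive~\cite{bccs}. Semicoherent methods~\cite{bc,hough,gct} instead compute
it on a coarse grid in each of $N$ segments of duration $T$, and sum the results
on a common fine grid. Both grids are designed with a \emph{metric} on parameter
space~\cite{bsd,owen}. This is the quadratic approximation to the
\emph{mismatch} $\mm$, the fraction of signal power lost at a nearby template.

The semicoherent metric was introduced and studied numerically by Brady and
Creighton~\cite{bc}. Building on~\cite{gct}, Pletsch~\cite{pletsch} derived it
analytically, using coordinates that absorb the Earth's orbital motion into the
frequency and the $s$ spindowns. In that model only the spindowns need
refinement, and the ratio of fine to coarse templates grows as
$\gamma\propto N^{s(s+1)/2}$. Segments longer than a few days were left as an
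open issue. Wette and Prix~\cite{wp} kept the orbit by treating the three
components of the sky direction as independent. They decoupled these from the
frequency parameters and then dropped the least resolved one. With the resulting
``reduced supersky'' metric, Wette~\cite{w15} found numerically that semicoherent
searches need orders of magnitude more templates than had been predicted. This
metric underlies present lattice banks~\cite{w14,weave}. Amplitude modulation,
gaps, and noise weights can be included in numerically evaluated
metrics~\cite{prix07,covas}. For sources in binaries, analytic semicoherent
metrics are known in limiting cases~\cite{messenger,leaci}.

Two things appear to be missing. First, there is no analytic all-sky semicoherent
metric that includes the orbit, and hence no derived law for the growth found
in~\cite{w15}. Second, the mismatch of all-sky lattice banks is known from
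simulations but has not been bounded. The obstacles are the dropped dimension,
the neglect of the antenna patterns, and the quadratic approximation. For the
last of these Allen~\cite{allen} has proposed a more accurate ansatz.

The present paper supplies both. The metric of~\cite{pletsch} is extended to the
full detector motion, with the closed form given in \Eref{e:main} and the
refinement factor in Eqs.~(\ref{e:gsd}) and~(\ref{e:gsky}). A template bank is
then constructed that obeys the mismatch bound of \Eref{e:guarantee}. Its size is
bounded above in \Eref{e:upper}, and that of any competing bank is bounded below
in \Eref{e:lower}. All numbers quoted are evaluations of the formulas. No
simulations are used.

Section~\ref{sec:Mismatch} recalls the signal model and relates mismatch to
metric distance. Section~\ref{sec:Coords} identifies the sky with an ellipsoid in
a Euclidean space. In \Sref{sec:Metric} the metric is evaluated and the
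refinement factor is derived. Section~\ref{sec:Bank} treats the template bank,
and \Sref{sec:Concl} concludes.

\section{Mismatch in semicoherent searches\label{sec:Mismatch}}

\subsection{Signal model}

Let the segments have midpoints $t_j$, $j=1,\dots,N$, and take the mean of the
$t_j$ as the origin of time. The signal phase is $\Phi=P+\vec k\cdot\vec\xi$,
where
\begin{equation}
 P(t)=2\pi\sum_{m=0}^{s}\frac{f^{(m)}t^{m+1}}{(m+1)!}\,,\qquad
 \vec k=2\pi f\,\vec n\,.
 \label{e:phase}
\end{equation}
Here $s\ge1$, $f=f^{(0)}$, the unit vector $\vec n$ points to the source, and
$\vec\xi(t)$ is the barycentric detector position in light seconds. This is the
model of~\cite{wp,w15}, except that $\vec k$ contains the actual frequency
instead of a fiducial constant. As in those works, relativistic delays and
products of spindowns with $\vec\xi$ are omitted. All statements below refer to
this phase model.

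Until \Sref{ssec:AM} the signal amplitude is taken as constant, as
in~\cite{bc,pletsch,w15}. Let $u(t)$ be the phase difference between signal and
template, and let $\avj{\cdot}$ denote the time average over segment $j$. The
exact mismatch is then
\begin{equation}
 \mm=\frac1N\sum_{j=1}^N\mm_j\,,\qquad
 \mm_j=1-\bigl|\avj{\rme^{\rmi u}}\bigr|^2 .
\end{equation}

\subsection{Metric distance and finite mismatch}

The semicoherent metric is $\bar g_{ab}=[\partial_a\Phi,\partial_b\Phi]$, where
\begin{equation}
 [u_1,u_2]\equiv\frac1N\sum_{j=1}^N
 \bigl(\avj{u_1u_2^*}-\avj{u_1}\avj{u_2^*}\bigr)\,.
 \label{e:product}
\end{equation}
Write $\nrm{u}^2=[u,u]=N^{-1}\sum_j\sigma_j^2$, with $\sigma_j^2$ the variance of
$u$ in segment $j$. The \emph{distance} between signal and template is defined as
$d=\nrm{u}$.

For $0<d\le\pi/2$ and all real $\psi$,
\begin{equation}
 \cos\psi\ge\cos d-\frac{\sin d}{2d}\,(\psi^2-d^2)\,.
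 \label{e:tangent}
\end{equation}
Indeed, the difference of the two sides is even and vanishes at $\psi=d$. Its
derivative $\psi\,(\sin d/d-\sin\psi/\psi)$ is negative for $0<\psi<d$ and
positive for $\psi>d$. By the Cauchy--Schwarz inequality,
$(1-\mm)^{1/2}\ge N^{-1}\sum_j\avj{\cos(u-\avj{u})}$. Averaging
\Eref{e:tangent} with $\psi=u-\avj{u}$ therefore gives
\begin{equation}
 \mm\le\sin^2 d\qquad(d\le\pi/2)\,.
 \label{e:MT}
\end{equation}
This is the Mandelstam--Tamm inequality~\cite{mt} in a segment-averaged form, and
its right-hand side is Allen's ansatz~\cite{allen}. It serves here as a tool: to
bound the mismatch of a bank, it is enough to bound $d$.

\section{Euclidean coordinates on parameter space\label{sec:Coords}}

\subsection{The sky ellipsoid}

Put $x=2t/T$. Let $p_1,\dots,p_{s+1}$ be the monic polynomials obtained by
orthogonalizing $x,\dots,x^{s+1}$ with respect to \Eref{e:product}. Let
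$q_m=\nrm{p_m}^2$, and let $\Pi$ be the orthogonal projection onto their span.
The $3\times3$ \emph{sky matrix} $S$ is defined by
\begin{equation}
 \vec k\cdot S\vec k=\nrm{(1-\Pi)\,\vec k\cdot\vec\xi\,}^2
 =\min_{\deg p\le s+1}\nrm{\vec k\cdot\vec\xi-p}^2 .
 \label{e:S}
\end{equation}
It is the decoupled sky block that is computed numerically in~\cite{wp,w15}. Its
eigenvalues $\mu_1\ge\mu_2\ge\mu_3$ are positive for a terrestrial detector,
because no component of $\vec\xi$ is a polynomial. In the coordinates
\begin{equation}
 \nu_m=[\Phi,p_m]/\sqrt{q_m}\,,\qquad \vec y=S^{1/2}\vec k\,,
\end{equation}
the distance is exactly Euclidean at any separation,
\begin{equation}
 d^2=|\Delta\bnu|^2+|\Delta\vec y\,|^2 .
 \label{e:euclid}
\end{equation}
Orthonormal phase expansions are used in the same way for binary coalescences
in~\cite{roulet}.

It remains to impose the constraint $|\vec k|=2\pi f$. Define the Doppler-shifted
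frequency and spindowns $F=F^{(0)},\dots,F^{(s)}$ as the first $s+1$ time
derivatives of $\Pi\Phi/2\pi$ at $t=0$. They take the place of the
global-correlation parameters of~\cite{gct,pletsch}. One has
\begin{equation}
 F=\bell\cdot\bnu=f\,(1+\vec\beta\cdot\vec n)\,,
\end{equation}
where $\ell_m=p_m'(0)/(\pi T\sqrt{q_m})$ and $\vec\beta$ is the time derivative
of $\Pi\vec\xi$ at $t=0$. It is assumed that $\beta=|\vec\beta|<1$. At fixed
$\bnu$, the physical signals thus form the boundary of
\begin{equation}
 \El_F=\bigl\{S^{1/2}\vec k:\ |\vec k|+\vec\beta\cdot\vec k\le2\pi F\bigr\}\,.
\end{equation}
The inequality describes a spheroid in $\vec k$ with semiaxes
$2\pi F/(1-\beta^2)$ and $2\pi F/(1-\beta^2)^{1/2}$. Hence $\El_F$ is an
ellipsoid that scales linearly with $F$. Its semiaxes are
$a_i=2\pi F\sqrt{\mu_i}\,[1+O(\beta^2)]$. The rate at which it changes with
$\bnu$ is
\begin{equation}
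 \chi\equiv|\bell|\,\max_{\vec y\in\El_F}|\vec y\,|/F\,.
\end{equation}

Both $\beta$ and $\chi$ are controlled by
$\beta_0=\max|\rmd\vec\xi/\rmd t|\approx10^{-4}$, because
$\nrm{\vec n\cdot\vec\xi\,}\le\beta_0T/\sqrt{12}$. For instance, $s=1$ gives
$|\bell|=\sqrt3/(\pi T)$, so that $\beta\le\beta_0$ and
$\chi\le\beta_0/(1-\beta_0)$.

\subsection{Template counting}

The image of the unit sphere under $S^{1/2}$ has the area
\begin{equation}
 A(S)=\oint\sqrt{\mu_2\mu_3n_1^2+\mu_1\mu_3n_2^2+\mu_1\mu_2n_3^2}\ \rmd^2n\,.
 \label{e:area}
\end{equation}
It is homogeneous of degree one in $S$. It is also monotone, since surface area
increases under inclusion of convex bodies~\cite{schneider}. With
$I(S)=\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3$, it obeys the elementary bounds
\begin{subequations}
\begin{align}
 1&\le\frac{A(S)}{2\pi\sqrt{I(S)}}\le\frac{2}{\sqrt3}\,,\label{e:areaI}\\
 1&\le\frac{A(S)}{2\pi\sqrt{\mu_1\mu_2}}\le1+2\sqrt{\mu_3/\mu_2}\,.
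 \label{e:areaflat}
\end{align}
\end{subequations}
Both sides of the first follow from the concavity of the square root, and those
of the second from its monotonicity and subadditivity. One uses that $|n_i|$ and
$n_i^2$ have the spherical means $1/2$ and $1/3$.

As in~\cite{pletsch}, the search range is specified in the new coordinates: all
sky positions, and $\bnu$ in a region $\Bx$. The volume element of the
hypersurface $\vec y\in\partial\El_F$ is the product of $\rmd\bnu$, the area
element, and a factor between $1$ and $(1+\chi^2)^{1/2}$. Up to relative terms
$O(\beta^2+\chi^2)$, the proper volume is therefore
\begin{equation}
 V=4\pi^2A(S)\prod_{m=1}^{s+1}\frac{2\pi T^m\sqrt{q_m}}{2^m\,m!}
 \int_\Bx F^2\,\rmd F\cdots\rmd F^{(s)}.
 \label{e:volume}
\end{equation}

Let the superscript $[j]$ mark quantities computed for segment $j$ alone. The
refinement factor of~\cite{pletsch}, the ratio of the fine and coarse template
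densities, becomes
\begin{gather}
 \gamma=Q\,\gamma_{\rm sd}\,\gamma_{\rm sky}\,,\qquad
 \gamma_{\rm sd}^2=\prod_{m=1}^{s+1}q_m/q_m^{[j]}\,,\nonumber\\
 \gamma_{\rm sky}=\frac{A(S)}{2\pi\lambda_0}\,,\qquad
 Q=\frac{2\pi\lambda_0}{A(S^{[j]})}\,.
 \label{e:gamma}
\end{gather}
The constant $\lambda_0$ is given in \Eref{e:lambdas} below. It is chosen so that
the large-$N$ metric of~\cite{pletsch} has $\gamma_{\rm sky}=1$. The factor $Q$
does not depend on $N$.

\section{Metric evaluation including the orbital motion\label{sec:Metric}}

\subsection{Exact metric\label{ssec:Exact}}

Write $x=x_j+w$ in segment $j$, with $|w|\le1$. The average of
$\rme^{\rmi\alpha w}P_l(w)$ is $\rmi^l\jbe_l(\alpha)$, where $P_l$ and $\jbe_l$
are the Legendre polynomials and spherical Bessel functions. Hence
\begin{align}
 G(\alpha,\alpha')&\equiv[\rme^{\rmi\alpha x},\rme^{\rmi\alpha'x}]\nonumber\\
 &=W(\alpha-\alpha')\bigl[\jbe_0(\alpha-\alpha')
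   -\jbe_0(\alpha)\jbe_0(\alpha')\bigr],
 \label{e:kernel}
\end{align}
with $W(\alpha)=N^{-1}\sum_j\rme^{\rmi\alpha x_j}$. On the diagonal, $G$ equals
\begin{equation}
 R(\alpha)\equiv1-\jbe_0^2(\alpha)\,.
\end{equation}
Suppose that the detector motion is a sum of harmonics,
\begin{equation}
 \vec\xi=\sum_a\bigl(\vec c_a^{\,+}\cos\varphi_ax
 +\vec c_a^{\,-}\sin\varphi_ax\bigr)\,,
\end{equation}
which may include eccentricity and lunar terms. Powers of $x$ are derivatives of
$\rme^{\rmi\alpha x}$ at $\alpha=0$. So \Eref{e:kernel} generates every metric
component, for any $s$, $T$, and segment placement.

From here to the end of this section the segments are contiguous. Then
$x_j=2j-N-1$ and $W(\alpha)=\sin(N\alpha)/(N\sin\alpha)$. Even and odd functions
are orthogonal, and \Eref{e:S} gives
\begin{align}
 S&=\sum_{\pm}\sum_{a,b}G_\pm(\varphi_a,\varphi_b)\,
 \vec c_a^{\,\pm}\otimes\vec c_b^{\,\pm},\label{e:Sexact}\\
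 G_\pm&=\frac{G(\alpha,\alpha')\pm G(\alpha,-\alpha')}{2}
 -\sum_m\frac{b_m(\alpha)\,b_m(\alpha')}{q_m}\,.\nonumber
\end{align}
For $G_+$ the last sum runs over even $m\le s+1$, with
$b_m=[\cos\alpha x,p_m]$. For $G_-$ it runs over odd $m\le s+1$, with
$b_m=[\sin\alpha x,p_m]$. Expanding $(x_j+w)^m$ yields $p_1=x$, $p_2=x^2$,
$p_3=x^3-(N^2-\frac25)x$, and
\begin{subequations}\label{e:qb}
\begin{align}
 q_1&=\tfrac13\,,\qquad q_2=\tfrac4{45}(5N^2-4)\,,\\
 q_3&=\tfrac4{525}(35N^4-140N^2+108)\,,\\
 b_1&=\jbe_1W\,,\qquad b_2=2\jbe_1W'-\tfrac23\jbe_2W\,,\\
 b_3&=-\jbe_1\bigl[3W''+(N^2-1)W\bigr]+2\jbe_2W'-\tfrac25\jbe_3W .
\end{align}
\end{subequations}
This is the exact metric for one and two spindowns. The coherent metric is the
case $N=1$.

\subsection{Closed form for any number of spindowns\label{ssec:Closed}}

Let the orbital and spinning motions now be circular. Denote their radii by
$\tauo$ and $\taus$, and their angular velocities by $\Omega_{\rm o}$ and
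$\Omega_{\rm s}$. Define
\begin{equation}
 \po=\Omega_{\rm o}T/2\,,\quad\ps=\Omega_{\rm s}T/2\,,\quad\theta=N\po\,,
\end{equation}
so that one year of data has $\theta=\pi$. The orbit is
$\tauo(\vec e_r\cos\po x+\vec e_v\sin\po x)$, and the Earth's axis is the unit
vector $\vec e_p$. Put $(\vec e_1,\vec e_2)=(\vec e_v,\vec e_r)$ for odd $s$, and
reverse the order for even $s$. It is assumed that $\po\le1$, which allows
segments of up to 116 days.

The result involves the Lommel sums
\begin{equation}
 H_m(\theta)\equiv\!\!\sum_{l=m,m+2,\dots}\!\!(2l+1)\,\jbe_l^2(\theta)
 =\frac{\theta^2}{2}\bigl(\jbe_{m-1}^2-\jbe_{m-2}\,\jbe_m\bigr).
 \label{e:H}
\end{equation}
The second form is needed for $m\ge2$. It holds because both sides vanish as
$m\to\infty$ and, by $\jbe_{l-1}+\jbe_{l+1}=(2l+1)\jbe_l/\theta$, both decrease by
$(2m+1)\jbe_m^2$ under $m\to m+2$. Define
\begin{subequations}\label{e:lambdas}
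\begin{align}
 \lambda_0&=\tfrac12\taus^2R(\ps)\,,\\
 \lambda_1&=\tauo^2R(\po)\,H_{s+1}(\theta)\,,\\
 \lambda_2&=\tauo^2R(\po)\,H_{s+2}(\theta)\,,
\end{align}
\end{subequations}
and
\begin{equation}
 S_0=\lambda_0(1-\vec e_p\otimes\vec e_p)
 +\lambda_1\,\vec e_1\otimes\vec e_1+\lambda_2\,\vec e_2\otimes\vec e_2\,.
\end{equation}
Then there is a constant $C$, depending only on $s$, such that
\begin{equation}
 (1-C\eta)\,S_0\le S\le(1+C\eta)\,S_0
 \label{e:main}
\end{equation}
as quadratic forms whenever $C\eta<1$. Here
\begin{gather}
 \eta=\frac1N+\frac1{\max(N\delta,\ps)}\,,\label{e:eta}\\
 \delta=\min\bigl\{|\sin2\ps|,\,|\sin(\ps\pm\po)|\bigr\}\,.\nonumber
\end{gather}

The error in \Eref{e:main} is relative in every direction, and it is uniform in
$\theta$ and in $\tauo/\taus$. It therefore controls all three eigenvalues, even
when they differ by many orders of magnitude. The quantity $\delta$ detects
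resonances, where $T$ is near a multiple of half a day. If both $N\delta$ and
$\ps$ are of order one or less, \Eref{e:Sexact} should be used instead.

\subsection{Derivation of the error estimate\label{ssec:Proof}}

In this subsection $C$ and all implied constants depend only on $s$, and may
change from line to line. Put $z=x/N\in[-1,1]$. Call a real function $u$
\emph{slow} if it is a polynomial of degree at most $s+1$ plus a combination of
$\cos\theta z$ and $\sin\theta z$. Write $v=\rmd u/\rmd z$ and
$|v|_2^2=\frac12\int_{-1}^1v^2\,\rmd z$.

\emph{Bounds for slow functions.} The function $v$ solves
\begin{equation}
 \partial_z^{s+1}(\partial_z^2+\theta^2)\,v=0\,.
 \label{e:ode}
\end{equation}
Parametrized by their initial data, the solutions depend continuously on
$\theta\in[0,1]$. By compactness, $v$, $v'$, and $v''$ are then bounded by
$C|v|_2$. For $\theta\ge1$, the Gram matrix of
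$1,\dots,z^s,\cos\theta z,\sin\theta z$ is continuous and positive definite, with
a positive definite limit as $\theta\to\infty$. So the coefficients of $v$ in this
basis are bounded by $C|v|_2$. In both cases
\begin{equation}
 \sup|v^{(m)}|\le C(1+\theta)^m|v|_2\,,\qquad m=0,1,2\,.
 \label{e:markov}
\end{equation}
Within one segment, $\rmd u/\rmd w=v/N$ solves \Eref{e:ode} in the variable $w$,
with $\po\le1$ in place of $\theta$. On this solution space $\sigma_j$ and
$\avj{v^2}^{1/2}/N$ are both norms, so they are uniformly comparable by the same
compactness. Summing over $j$,
\begin{equation}
 C^{-1}|v|_2\le N\nrm{u}\le C|v|_2\,.
 \label{e:equiv}
\end{equation}

It follows that in segment $j$ one can write
\begin{gather}
 u-\avj{u}=\sum_{l=-1}^{1}\rme^{\rmi l\po x_j}\,U_l(z_j,w)\,,\nonumber\\
 |U_l|+|\partial_zU_l|+|\partial_wU_l|\le C\nrm{u}\,,
 \label{e:rep}
\end{gather}
where each $U_l$ has zero mean in $w$. For $\theta\le1$, take $U_{\pm1}=0$ and
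let $U_0$ be $u(z+w/N)$ minus its mean. For $\theta>1$, define $U_0$ in this way
from the polynomial part of $u$. The terms $c_\pm\rme^{\pm\rmi\theta z}$ of $u$
have $|c_\pm|\le C|v|_2/\theta$, and they give
$U_{\pm1}=c_\pm[\rme^{\pm\rmi\po w}-\jbe_0(\po)]$. The bounds then follow from
$\po/\theta=1/N$ and \Eref{e:equiv}.

Finally, the partial sums of $\rme^{\rmi\alpha x_j}$ are at most $1/|\sin\alpha|$
in modulus. Summation by parts shows that for any smooth $Z$,
\begin{equation}
 \Bigl|\frac1N\sum_j\rme^{\rmi\alpha x_j}Z(z_j)\Bigr|
 \le\frac{3\sup(|Z|+|Z'|)}{N|\sin\alpha|}\,.
 \label{e:abel}
\end{equation}

\emph{The spinning motion.} Insert \Eref{e:rep} into $[\rme^{\rmi\ps x},u]$.
Since $U_l$ has zero mean, $\rme^{\rmi\ps w}$ may be replaced by
$\rme^{\rmi\ps w}-\jbe_0(\ps)$, whose mean squared modulus is $R(\ps)$. Using
$|\sin\ps|\ge\delta/2$, \Eref{e:abel} bounds the product by
$C\sqrt{R(\ps)}\,\nrm{u}/(N\delta)$. Alternatively, integration by parts in $w$
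bounds it by $C\nrm{u}/\ps$, and $R(\ps)\ge R(1)$ for $\ps\ge1$. In the same way,
\Eref{e:kernel} shows that $|G(\ps,-\ps)|$ is at most $R(\ps)/(N\delta)$ and at
most $C/\ps$.

Let $u_{\rm s}$ be the spin part of $\vec k\cdot\vec\xi$. For every slow $u$,
these bounds give
\begin{subequations}\label{e:decouple}
\begin{align}
 \nrm{u_{\rm s}}^2&=\lambda_0\,|\vec e_p\times\vec k|^2\,[1+O(\eta)]\,,\\
 \nrm{u+u_{\rm s}}^2&=\bigl(\nrm{u}^2+\nrm{u_{\rm s}}^2\bigr)[1+O(\eta)]\,.
\end{align}
\end{subequations}
Let $u_{\rm o}=\tauo(k_r\cos\theta z+k_v\sin\theta z)$ be the orbital part, and
put $k_i=\vec k\cdot\vec e_i$. Apply \Eref{e:decouple} to $u=u_{\rm o}-p$ and
minimize over $p$. Then \Eref{e:main} reduces to the claim
\begin{equation}
 \min_p\nrm{u_{\rm o}-p}^2=(\lambda_1k_1^2+\lambda_2k_2^2)\,[1+O(1/N)]\,.
 \label{e:orbit}
\end{equation}

\emph{The orbital motion for $\theta\le\sqrt N$.} Expand a slow $u$ to second
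order about each midpoint and bound the remainder by \Eref{e:markov}. Because $w$
and $w^2$ are uncorrelated, both $3N^2\sigma_j^2$ and $\avj{v^2}$ differ from
$v(z_j)^2$ by at most $C(1+\theta)^2|v|_2^2/N^2$. Thus
\begin{equation}
 \nrm{u}^2=\frac{|v|_2^2}{3N^2}
 \left[1+O\!\left(\frac{(1+\theta)^2}{N^2}\right)\right],
 \label{e:track}
\end{equation}
and in the present range the relative error is $O(1/N)$. For $u=u_{\rm o}-p$, the
function $v$ is $\tauo\theta(k_v\cos\theta z-k_r\sin\theta z)$ minus an arbitrary
polynomial of degree at most $s$. The expansion
$\rme^{\rmi\theta z}=\sum_l(2l+1)\rmi^l\jbe_l(\theta)P_l(z)$ gives
\begin{equation}
 \min_p|v|_2^2=\tauo^2\theta^2\bigl(H_{s+1}k_1^2+H_{s+2}k_2^2\bigr)\,.
\end{equation}
Moreover $\theta^2/(3N^2)=R(\po)[1+O(\po^2)]$, and $\po^2\le1/N$. This proves
\Eref{e:orbit} in this range.

\emph{The orbital motion for $\theta>\sqrt N$.} From \Eref{e:kernel},
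\begin{align}
 G(\po,-\po)&=-\jbe_0(2\theta)\,\po\,\jbe_1(\po)/\cos\po\nonumber\\
 &=-R(\po)\,[\jbe_0(2\theta)+O(1/N)]\,,
\end{align}
where $\po^2|\jbe_0(2\theta)|\le1/(2N)$ was used. The sums $H_0$ and $H_1$ equal
$[1\pm\jbe_0(2\theta)]/2$, respectively. Hence
\begin{equation}
 \frac{\nrm{u_{\rm o}}^2}{\tauo^2R(\po)}
 =H_1k_r^2+H_0k_v^2+O\!\left(\frac{k_r^2+k_v^2}{N}\right).
\end{equation}
Replacing $H_0$ and $H_1$ by the members of $\{H_{s+1},H_{s+2}\}$ with the same
parity removes $s+1$ terms of size $O(\theta^{-2})=O(1/N)$. The projection
contributes an error of the same size. To see this, note that for a polynomial
only $U_0$ occurs in \Eref{e:rep}, so \Eref{e:abel} gives
$|[\rme^{\rmi\po x},p]|\le C\sqrt{R(\po)}\,\nrm{p}/\theta$. Finally, each $H_m$ is
positive and continuous on $\theta\ge1$ and tends to $1/2$, so it is bounded
below. The errors are therefore relative errors. This completes the proof of
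\Eref{e:orbit}, and with it that of \Eref{e:main}.

\subsection{Refinement of sky and spindown resolution}

For polynomials, \Eref{e:track} holds with $\theta=0$. Let $L_m$ be the mean
square of the monic Legendre polynomial of degree $m$, so that
$L_m/L_{m-1}=m^2/(4m^2-1)$. Minimizing over monic polynomials gives
$q_m=\frac13m^2N^{2m-2}L_{m-1}[1+O(N^{-2})]$, while $q_m^{[j]}=L_m$. Hence
\begin{equation}
 \gamma_{\rm sd}=N^{s(s+1)/2}\prod_{m=1}^{s+1}\sqrt{\frac{4m^2-1}{3}}\;
 [1+O(N^{-2})]\,.
 \label{e:gsd}
\end{equation}
This is the scaling of~\cite{pletsch}, with its coefficient for every $s$.

The sky factor needs no diagonalization, because $I$ is the sum of the principal
$2\times2$ minors. Equations~(\ref{e:areaI}) and~(\ref{e:main}) give
\begin{equation}
 \gamma_{\rm sky}=c_A\left[1+\sum_{i=1}^2
 \bigl[1+(\vec e_p\cdot\vec e_i)^2\bigr]\frac{\lambda_i}{\lambda_0}
 +\frac{\lambda_1\lambda_2}{\lambda_0^2}\right]^{1/2}
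 \label{e:gsky}
\end{equation}
with relative error $O(\eta)$. The shape factor
$c_A=A(S_0)/(2\pi\sqrt{I(S_0)})$ lies between $1$ and $1.155$. By
\Eref{e:areaflat}, it tends to $1$ when the ellipsoid is thin.

The first term in the brackets is the result of~\cite{pletsch}. The others take
over as the time span grows. For small $\theta$ one has
$H_m\simeq(2m+1)\theta^{2m}/[(2m+1)!!]^2$, which leads to the limiting power laws
of Table~\ref{t:regimes}. For one spindown the exponents are $1$, $3$, $6$, and
$1$. In the last regime the angular resolution is of order $1/(\beta_0fT)$, as is
familiar from Hough searches~\cite{hough}.

\begin{table}[t]
\caption{Limiting behavior of $\gamma$ as $N$ grows at fixed $T$, for
$\tauo^2R(\po)\gg\lambda_0$. The first three rows assume $\theta\ll1$.
\label{t:regimes}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Regime & $\gamma_{\rm sky}$ & Exponent of $N$ in $\gamma$\\
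\hline
$\lambda_1\ll\lambda_0$ & $1$ & $s(s+1)/2$\\
$\lambda_2\ll\lambda_0\ll\lambda_1$ & $\propto\sqrt{\lambda_1/\lambda_0}$
 & $(s+1)(s+2)/2$\\
$\lambda_0\ll\lambda_2$ & $\sqrt{\lambda_1\lambda_2}/\lambda_0$
 & $(s+2)(s+3)/2$\\
$\theta\to\infty$ & $\tauo^2R(\po)/(2\lambda_0)$ & $s(s+1)/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{e:main}) also limits the thickness of the ellipsoid. Let
$\varepsilon$ be the obliquity of the ecliptic. The spin term of $S_0$ shows that
its middle eigenvalue is at least $\lambda_0$. Evaluating $S_0$ on the ecliptic
pole shows that its smallest is at most $\lambda_0\sin^2\varepsilon$. Thus
\begin{equation}
 \sqrt{\mu_3/\mu_2}\le[1+O(\eta)]\sin\varepsilon\,.
 \label{e:aspect}
\end{equation}
The value $\sin\varepsilon\approx0.40$ is approached in the second regime of
Table~\ref{t:regimes}, when $\vec e_2$ lies along the line of equinoxes. The
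dimension dropped in~\cite{wp,w15} is therefore not always small.

\subsection{Illustrative example\label{ssec:Ex1}}

Take $s=1$ and one sidereal year divided into $N=292$ segments, so that
$T\approx30$~h. Let $\tauo=499$~s and $\taus=14.7$~ms, as for LIGO Hanford. Then
$\lambda_0=1.04\times10^{-4}\,\mathrm{s}^2$. With $H_2(\pi)=\frac12$ and
$H_3(\pi)=\frac12-3/\pi^2$, one finds $\lambda_1=4.80\,\mathrm{s}^2$ and
$\lambda_2=1.88\,\mathrm{s}^2$.

These values can be checked without knowing $C$. Since $W(\po)=W(2\po)=0$, the
orbital part of \Eref{e:Sexact} has the exact eigenvalues
\begin{equation}
 \frac{\tauo^2R(\po)}2\,,\qquad
 \frac{\tauo^2R(\po)}2-\frac{45\,\tauo^2\,\jbe_1^2(\po)}{(5N^2-4)\sin^2\po}\,,
\end{equation}
which agree with $\lambda_1$ and $\lambda_2$ to the digits quoted. The
$\sqrt{\mu_i}$ are the singular values of the map
$\vec k\mapsto(1-\Pi)\vec k\cdot\vec\xi$, so adding the spin changes each by at
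most $\taus$. Also $\sqrt{\mu_3}\le\taus\sin\varepsilon$. Equation~(\ref{e:areaflat})
then gives
\begin{equation}
 2.8\times10^4<\gamma_{\rm sky}<3.0\times10^4 .
\end{equation}
This is the factor by which the refinement exceeds that of~\cite{pletsch}. It
explains analytically why large discrepancies were seen in~\cite{w15}. At the same
$T$, $\lambda_1$ overtakes $\lambda_0$ after about 17 days of data, and
$\lambda_2$ does so after about 59 days.

\section{Template bank with guaranteed mismatch\label{sec:Bank}}

In the present language, the reduced supersky bank~\cite{w14,w15} places a
lattice on two flat ellipses with semiaxes $a_1$ and $a_2$, and lifts it to the
ellipsoid along the shortest axis. This lift stretches distances without bound
near the rim. Consider the point $(0,a_2,0)$, measured from the center, and the
lift of the point at a flat distance $r\le a_2$ further in. They are separated by
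\begin{equation}
 d^2=r^2+a_3^2\,\bigl(2r/a_2-r^2/a_2^2\bigr)\,,
\end{equation}
which grows linearly with frequency. For the $\lambda_0$ of \Sref{ssec:Ex1} and
the extreme case of \Eref{e:aspect}, the second term is about $20\,r$ at 1~kHz. A
small reduced distance thus does not imply a small $d$.

The remedy is to place the lattice on a flat surface that \emph{encloses} the
ellipsoid, and to map it inward. The construction and the count that follow hold
for any detector trajectory and segment placement.

\subsection{Construction}

Fix a covering radius $r$, and let $\Bx_r$ be the $r$-neighborhood of $\Bx$.
Assume $F>0$ on $\Bx_r$. Let $F_+$ be the largest value of $F$ on $\Bx$, and write
$\El=\El_{F_+}$. Let $\mathcal{P}$ map each point of $\mathbb{R}^3$ to the nearest
point of $\El$. Since $\El$ is convex, $\mathcal{P}$ does not increase
distances~\cite{schneider}.

For an integer $K\ge2$, circumscribe a regular $2K$-gon about the unit circle, and
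rotate it about the axis through the midpoints of two opposite sides. Apply the
affine map that takes the unit ball to $\El$ and this axis to the shortest
principal axis. The result is a convex surface $\Sigma$ enclosing $\El$. It
consists of two flat ellipses and $K-1$ bands, each lying on a cone or a cylinder
tangent to $\El$. For $K=2$, it is the pair of ellipses of~\cite{w14,w15} joined by
a strip of height $2a_3$.

Each band can be cut along a generator and unrolled isometrically. This gives
$K+1$ simply connected plane regions $\mathcal{D}_i$. The inverse of each
unrolling extends to a map $\iota_i$ of the whole plane that does not increase
distances and avoids the interior of $\El$. For a plane or a cylinder this is
immediate. For a cone, let $\vec e(\psi)$, $0\le\psi\le\Psi$, be the closed curve
of unit generator directions, parametrized by arc length. Convexity gives
$\Psi<2\pi$. The point with polar coordinates $(\varrho,\psi)$ is sent to the apex
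plus $\varrho\,\vec e(\min(\psi,\Psi))$. This map is continuous, and its line
element is at most $\rmd\varrho^2+\varrho^2\rmd\psi^2$.

For each $i$, take a lattice of covering radius $r$ in
$\mathbb{R}^{s+1}\times\mathbb{R}^2$. Keep the points $(\tilde\bnu,\tilde X)$
within distance $r$ of $\Bx\times\mathcal{D}_i$. To each of them assign the
template
\begin{equation}
 \bnu=\tilde\bnu\,,\qquad
 \vec y=\frac{\bell\cdot\tilde\bnu}{F_+}\,
 \mathcal{P}\bigl(\iota_i(\tilde X)\bigr)\,.
 \label{e:template}
\end{equation}
It lies on $\partial\El_F$ with $F=\bell\cdot\tilde\bnu$, so it is a physical
waveform.

Now consider any signal $(\bnu,\vec y\,)$ with $\bnu\in\Bx$. The outward normal of
$\El$ at $\vec Y=F_+\vec y/F$ meets $\Sigma$ in some point $\iota_i(X)$ with
$X\in\mathcal{D}_i$, and $\mathcal{P}$ maps this point back to $\vec Y$. One of the
retained lattice points has $|\Delta\bnu|^2+|\Delta X|^2\le r^2$. For its template,
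\begin{equation}
 |\Delta\vec y\,|\le\frac{F}{F_+}|\Delta X|
 +\frac{|\bell\cdot\Delta\bnu|}{F_+}\max_{\El}|\vec y\,|
 \le|\Delta X|+\chi|\Delta\bnu|\,.
\end{equation}
By \Eref{e:euclid}, $d\le(1+\chi)r$. If this is at most $\pi/2$, then \Eref{e:MT}
shows that every signal in the search range has a template with
\begin{equation}
 \mm\le\sin^2\bigl[(1+\chi)\,r\bigr]\,.
 \label{e:guarantee}
\end{equation}

The same construction with $N=1$ gives coarse grids. Suppose that each fine
template is replaced, segment by segment, by a coarse one within coherent distance
$r_{\rm c}$. By the triangle inequality for $\nrm{\cdot}$, \Eref{e:guarantee} then
holds with $r_{\rm c}$ added to the argument, as long as the sum is at most
$\pi/2$.

\subsection{Number of templates}

Let the lattice have $\Theta\,r^{-(s+3)}$ points per unit volume, where $\Theta$ is
its normalized thickness~\cite{prixlat}. Averaging over translations shows that
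some translate has no more points in a given set than this density times its
volume. Such translates are chosen. The retained points lie in the product of
$\Bx_r$ and the $r$-neighborhood of $\mathcal{D}_i$. For a simply connected plane
region of perimeter $L$, passing to this neighborhood adds an area of at most
$rL+\pi r^2$~\cite{nagy}.

The surface $\Sigma$ lies inside $\El$ enlarged by the factor $\sec(\pi/2K)$. Its
area is therefore at most $\sec^2(\pi/2K)\,|\partial\El|$. Before the affine map,
the $K$ edge circles have radii summing to $2/\sin(\pi/K)\le K$, and the cuts have
total length $2(K-1)\tan(\pi/2K)\le\pi$. Each edge and cut is counted twice and is
stretched by at most $a_1$. So the perimeters sum to at most $2\pi a_1(2K+1)$.
Using $|\partial\El|\ge2\pi a_1a_2$, one obtains for $r\le a_2$
\begin{equation}
 \Nt\le\frac{\Theta\,|\Bx_r|\,|\partial\El|}{r^{s+3}}
 \left[\sec^2\frac{\pi}{2K}+\frac{3(K+1)\,r}{a_2}\right].
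 \label{e:upper}
\end{equation}
With $K$ of order $(a_2/r)^{1/3}$, the bracket is $1+O[(r/a_2)^{2/3}]$, whatever
the shape of the ellipsoid. In a narrow frequency band, a well-resolved curved sky
is thus covered as economically as a flat space of the same volume.

For a thin ellipsoid $K=2$ suffices. The strip has an area of at most
$4\pi a_1a_3$, and so
\begin{equation}
 \Nt\le\frac{\Theta\,|\Bx_r|\,2\pi a_1a_2}{r^{s+3}}
 \left[1+\frac{2a_3+9r}{a_2}\right].
 \label{e:pillbox}
\end{equation}
The factor in front of the bracket is the volume estimate for the reduced supersky
bank.

\subsection{Lower bound for any bank}

A volume estimate does not by itself show that so many templates are needed,
because distant waveforms might match well. This possibility is now excluded at
small mismatch. Assume the setting of \Sref{ssec:Closed}, with $\eta$ below a
sufficiently small constant. Here $C$ may also depend on the fixed ratio
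$\Omega_{\rm s}/\Omega_{\rm o}$, but not on $N$, $T$, or $f$.

In segment $j$, write the phase difference as $u=\avj{u}+\sigma_j\hat u(w)$. The
function $\hat u'$ is annihilated by
$\partial_w^{s+1}(\partial_w^2+\po^2)(\partial_w^2+\ps^2)$, whose coefficients are
bounded. Hence $\hat u$ lies in a compact family of nonconstant analytic functions
with zero mean and unit variance. Inserting
$1-\cos\psi\ge\psi^2/2-\psi^4/24$, with $\psi=u(w)-u(w')$, into the double average
that represents $\mm_j$ gives
\begin{equation}
 \mm_j\ge\sigma_j^2-C\sigma_j^4\,.
 \label{e:local}
\end{equation}

To treat large $\sigma_j$, note that the first $s+5$ derivatives of $\hat u$ are
initial data for the differential equation, so they cannot all be small at one
point. The segment therefore splits into a bounded number of intervals, on each of
which $|\hat u^{(m)}|\ge1/C$ for some $1\le m\le s+5$. On such an interval
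$|\int\rme^{\rmi\sigma_j\hat u}\rmd w|\le C\sigma_j^{-1/m}$. This is van der
Corput's lemma~\cite{stein} for $m\ge2$, and follows by integration by parts for
$m=1$. So $\mm_j\to1$ uniformly as $\sigma_j\to\infty$. For intermediate
$\sigma_j$, compactness keeps $\mm_j$ away from zero. Altogether
$\mm_j\ge\min(1,\sigma_j^2)/C$.

Next, no segment can carry much more than the average phase error. The slow part
of $u$ has $\sigma_j$ at most $C$ times its norm, by Eqs.~(\ref{e:markov})
and~(\ref{e:equiv}). The spin part has
$\sigma_j^2\le2\lambda_0|\vec e_p\times\Delta\vec k|^2$. Thus \Eref{e:decouple}
gives $\sigma_j\le Cd$ for all $j$. Averaging the two bounds on $\mm_j$ now yields
\begin{equation}
 \mm\ge\min(1,d^2)/C\,,\qquad\mm\ge d^2-Cd^4 .
\end{equation}
For $\mm$ below a constant $\mm_0$, the first inequality forces $d^2\le C\mm$. The
second then gives $d^2\le\mm+C\mm^2$.

Consider any bank of phases $P+\vec k\cdot\vec\xi$ with maximum mismatch
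$\mm_*\le\mm_0$. The balls of radius $r_*=(\mm_*+C\mm_*^2)^{1/2}$ about its
templates cover all signals. Project these balls along the shortest axis of the
ellipsoid, and compare volumes. At each $\bnu$ the projected signals fill an
ellipse of area $\pi a_1a_2$. The two caps lying more than $(1+\chi)r_*$ above and
below the central plane may also be counted separately, since no ball meets both.
Therefore
\begin{equation}
 \Nt\ge\frac{|\Bx|\,\pi a_1a_2}{B_{s+3}\,r_*^{s+3}}\,
 \max\left\{1,\;2-\frac{2(1+\chi)^2r_*^2}{a_3^2}\right\}.
 \label{e:lower}
\end{equation}
Here $B_{s+3}$ is the volume of the unit ball, and the $a_i$ are taken at the
lowest $F$ in $\Bx$.

Take a band of small relative width with $|\Bx_r|\simeq|\Bx|$. Then
Eqs.~(\ref{e:pillbox}) and~(\ref{e:lower}) agree up to a constant factor whenever
$r\le a_2$. So the growth with $N$ in Table~\ref{t:regimes} is a property of the
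true mismatch. For $\mm_*\to0$ and $r\ll a_3\ll a_2$, the ratio of the two bounds
tends to the covering density $\Theta B_{s+3}$ of the lattice. For $s=1$ and the
$A_4^*$ lattice this is $1.77$~\cite{prixlat}.

\subsection{Amplitude modulation\label{ssec:AM}}

The constant-amplitude assumption is now dropped, for one detector in stationary
noise and the setting of \Sref{ssec:Closed}. In the usual narrowband
description~\cite{jks,prix07}, the signal is $g(t)\rme^{\rmi\Phi_{\rm sig}}$ with
$g=\mathsf{D}_{ab}(t)\mathsf{E}^{ab}$. Here $\mathsf{D}$ is the rotating detector
tensor, and $\mathsf{E}$ is a constant complex symmetric traceless tensor
transverse to $\vec n$. The signal power in the summed $\F$-statistic is the
squared norm of the projection of the signal onto a subspace. This subspace is
spanned by the two polarizations of the template, with independent complex
coefficients in each segment. The mismatch $\mm_\F$ is thus the squared sine of the
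angle between the signal and the subspace.

Let $g_{\rm rms}$ be the root mean square of $|g|$ over the data. Let $\Gamma$ be
the maximum of $|\mathsf{D}||\mathsf{E}|/g_{\rm rms}$ over sky positions and
polarizations, with Frobenius norms. It is finite unless the detector is blind to
some source at all times, which is excluded. The weight
$\omega=|g|^2/g_{\rm rms}^2$ has mean one and is at most $\Gamma^2$. Define
\begin{equation}
 \nrm{u}_\omega^2=\frac1N\sum_j\avj{\omega\,(u-\avj{u})^2}\,,
\end{equation}
and let $\kappa\le\Gamma^2$ be the supremum of $\nrm{u}_\omega^2/\nrm{u}^2$ over
all sources and all slow $u$. Then
\begin{equation}
 \kappa\le1+C\,\Gamma^2\eta'\,,
 \label{e:kappa}
\end{equation}
where $C$ depends only on $s$. The quantity $\eta'$ is given by \Eref{e:eta}, with
$\delta$ replaced by the minimum of $|\sin(m\ps+l\po)|$ over $1\le m\le4$ and
$|l|\le2$.

To prove \Eref{e:kappa}, write
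$\omega=\sum_{|m|\le4}\omega_m\rme^{\rmi m\ps x}$, with $|\omega_m|\le\Gamma^2$.
The normalization gives $\omega_0=1+O[\Gamma^2/(N\ps)]$, and $1/(N\ps)\le\eta'$.
For $m\ne0$, insert the square of \Eref{e:rep}. Each resulting term is
$O(\Gamma^2\eta'\nrm{u}^2)$, by \Eref{e:abel} or by integration by parts in $w$.
Away from resonances, the antenna pattern therefore averages out of the slow part
of the metric as $N\to\infty$, even for segments much shorter than a day.

The angle is now bounded in two steps. First, compare the signal with the function
equal to $g\,\rme^{\rmi\Phi+\rmi\avj{u}}$ in segment $j$, where $\Phi$ is the
template phase. Averaging \Eref{e:tangent} with the weight $\omega$ shows that the
angle between them is at most $\nrm{u}_\omega$. Splitting off the spin part
$u_{\rm s}$ of $u$ gives
\begin{equation}
 \nrm{u}_\omega\le\sqrt\kappa\,(d+\nrm{u_{\rm s}})+\Gamma\nrm{u_{\rm s}}\,,
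\end{equation}
with $\nrm{u_{\rm s}}\le\sqrt{2\lambda_0}\,|\Delta\vec k|$.

Second, rotate $\mathsf{E}$ by the smallest rotation that takes $\vec n$ to the
template direction. The comparison function then lies in the template subspace.
The tensor changes by at most $2|\Delta\vec n||\mathsf{E}|$, so the function
changes by a fraction of at most $2\Gamma|\Delta\vec n|$ in norm. It therefore
turns by an angle of at most $\pi\Gamma|\Delta\vec n|$. Moreover
$|\Delta\vec n|\le|\Delta\vec k|/(\pi f)$. Adding the two angles yields
\begin{gather}
 \arcsin\sqrt{\mm_\F}\le\sqrt\kappa\,d+\tau_*|\Delta\vec k|\,,\label{e:angle}\\
 \tau_*\equiv\Gamma\bigl(2\sqrt{2\lambda_0}+1/f_{\min}\bigr)\,,\nonumber
\end{gather}
where $f_{\min}$ is the lowest signal frequency searched.

The last term in \Eref{e:angle} is controlled by thickening the ellipsoid. Put
$\zeta=(\tau_*^2/\mu_2)^{1/3}$, and construct the bank with
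$S'=S+\zeta^2\mu_2\,1$ in place of $S$. With $\chi$ computed from $S'$, every
signal then has a template with
$d^2+\zeta^2\mu_2|\Delta\vec k|^2\le(1+\chi)^2r^2$. The Cauchy--Schwarz inequality
turns \Eref{e:angle} into
\begin{equation}
 \mm_\F\le\sin^2\bigl[(1+\chi)\sqrt{\kappa+\zeta}\;r\bigr]\,,
 \label{e:Fguarantee}
\end{equation}
provided the argument is at most $\pi/2$. This holds for every sky position and
every polarization.

For $\zeta\le1$, the radicand in \Eref{e:area} grows by at most
$3\zeta^2\mu_1\mu_2$, so $A(S')\le(1+2\sqrt3\,\zeta)A(S)$. At equal guaranteed
mismatch, and apart from the terms in $\beta$ and $\chi$, the bound of
\Eref{e:upper} thus increases by a factor of at most
\begin{equation}
 (\kappa+\zeta)^{(s+3)/2}\,(1+2\sqrt3\,\zeta)\,.
\end{equation}
This factor approaches one when $\Gamma^2\eta'$ and $\zeta$ are small. For a year
of data and $T\gtrsim1$~day, $\zeta$ falls approximately as $T^{-2/3}$.

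\subsection{Illustrative example}

Return to the setup of \Sref{ssec:Ex1}, with $F_+=100$~Hz. There $a_2>850$ and
$a_3/a_2<0.0044$. By \Eref{e:guarantee}, the radius $r=0.579$ guarantees
$\mm\le0.3$. The bracket in \Eref{e:pillbox} is then below $1.016$. Restoring the
dropped dimension, including the padding of all sky edges, thus costs less than
$2\%$.

A reduced supersky bank with nominal mismatch $0.3$ uses $r^2=0.3$. Over the same
range $\Bx_r$, the guaranteed bank has at most $0.82$ times its estimated number
of templates. The saving comes from the wider spacing suggested in~\cite{allen},
which is here shown to be safe over the whole sky. For the full $\F$-statistic one
finds $\zeta\approx0.09\,\Gamma^{2/3}$. So at this segment length the stronger
guarantee of \Eref{e:Fguarantee} still carries an appreciable cost.

\section{Conclusion\label{sec:Concl}}

The semicoherent metric for all-sky CW searches has been obtained analytically with
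the Earth's orbit included. At fixed frequency coordinates the sky is an ellipsoid
in a Euclidean space, and its area sets the number of templates. For contiguous
segments and circular motion, the ellipsoid is described by the three numbers of
\Eref{e:lambdas}, for any number of spindowns. The refinement law
of~\cite{pletsch} is the first of four regimes. In the example considered it
applies only to the first weeks of data, and after one year it falls short by a
factor of about $3\times10^4$.

Projecting a lattice onto the ellipsoid from an enclosing flat surface gives a bank
of physical templates with a proved maximum mismatch. The curvature of the sky then
costs asymptotically nothing. A thickened ellipsoid extends the guarantee to the
$\F$-statistic with amplitude modulation.

Some limitations remain. All results refer to the phase model of \Eref{e:phase}.
The constants in Eqs.~(\ref{e:main}) and~(\ref{e:kappa}) and the threshold $\mm_0$
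have not been evaluated, although the exact metric and
Eqs.~(\ref{e:guarantee})--(\ref{e:pillbox}) do not involve them. The lower bound is
proved only at small mismatch and constant amplitude. How few templates suffice at
the large mismatches used in the most expensive surveys is still an open question.

\end{document}
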